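\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{myprop}{Proposition}[section]
\newtheorem{mylemma}{Lemma}[section]
\newtheorem{mytheorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{myremark}{Remark}[section]

\def\bE{{\bf E}}
\def\bH{{\bf H}}
\def\bF{{\bf F}}
\def\bA{{\bf A}}
\def\bv{{\bf v}}
\def\bp{{\bf p}}
\def\bP{{\bf P}}
\def\bI{{\bf I}}
\def\bi{{\bf i}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\fs{\mathfrak{s}}
\DeclareMathOperator{\cl}{curl}
\DeclareMathOperator{\Cl}{Curl}
\DeclareMathOperator{\Dv}{Div}

\begin{document}
\title{A variational proof of the resonance asymptotics\\ for a subwavelength annular gap}
\author{Claude}
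\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin, Lu and Zhang on the electromagnetic
resonances of an annular gap of width $h\ll1$ in a perfectly conducting slab. The
field in the gap is written explicitly in terms of the voltage between the two
walls and three scalar functions that vanish on the walls. Poincar\'e's
inequality and one elementary integral then reduce Maxwell's equations to a Robin
problem for the voltage on an interval, up to an error $\cO(h^2\log h)$. All
resonances in a bounded region follow from first-order perturbation of its
eigenvalues. No waveguide modes of the annulus are used. We obtain the original
error bounds and correct several numerical factors in the expansions. We also
show that one smallness condition on $h$ serves all angular momenta, and that the
imaginary parts are negative and exactly of order $h$.
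\end{abstract}

\section{Introduction}
A metal film pierced by holes much smaller than the wavelength can transmit a
surprising amount of light at certain frequencies \cite{ebb98,gar10}. One cause
is the presence of scattering resonances close to the real axis. For scalar waves
these are well understood. Narrow cavities and slits have been treated by layer
potentials \cite{bontri10,linzha17}, by matched asymptotic expansions
\cite{holsch19} and by Fourier matching \cite{zholu}. Lin, Lu and Zhang
\cite{llz} extended the theory to the full Maxwell system in an annular gap. The
purpose of this paper is to prove their main theorem more simply.

Let $(r,\theta,z)$, with $z=x_3$, be cylindrical coordinates. A perfect conductor
$\Omega_{\rm M}$ fills the slab $|z|<l/2$ except for the hole
\[
 G^h=\{1<r<1+h,\ |z|<l/2\}.
\]
The thickness $l$ is fixed, and the inner radius has been scaled to $1$. A number
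$k\in\mathbb{C}\setminus\{0\}$ is a \emph{resonance} if the system
\begin{equation}\label{eq:max}
 \cl\bE=\bi k\bH,\quad \cl\bH=-\bi k\bE\quad\text{in }
 \mathbb{R}^3\setminus\overline{\Omega_{\rm M}},\qquad
 \nu\times\bE=0\quad\text{on }\partial\Omega_{\rm M}
\end{equation}
has a nonzero solution of locally finite energy that is outgoing in the sense of
Section~\ref{sec:dec}. Theorems 4.1 and 4.2 of \cite{llz} describe the resonances
in a fixed disc $\cB=\{|k|<C_0\}$ as perturbations of the numbers
\begin{equation}\label{eq:kmj}
 k_{m,j}=\sqrt{m^2+(j\pi/l)^2},\qquad m\in\mathbb{Z},\quad j=0,1,2,\dots.
\end{equation}
Our results, collected in Theorem~\ref{thm:main}, are the following.
\begin{itemize}
\item[(i)] We prove existence, completeness and the asymptotic expansions of
these resonances. As in \cite{llz}, the errors are $\cO(h^2\log^2h)$ for $j\ge1$
and $\cO(h^2\log h)$ for $j=0$. One argument covers both parities and both the TE
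family ($m\ne0$) and the TEM family ($m=0$). The expansions have the form given
in \cite{llz}, but some numerical factors printed there have to be corrected.
Remark~\ref{rem:const} lists them and gives two independent checks.
\item[(ii)] The estimates of \cite{llz} are for fixed $m$. We show that large
$|m|$ contribute no resonance in $\cB$ for any $h<1$, so the list is complete for
all $m$ at once. We also show that the imaginary parts are negative and
comparable to $h$.
\end{itemize}

The proof in \cite{llz}, the only earlier one we know, expands the field in the
hole in coaxial waveguide modes and matches them on the aperture. It needs
asymptotics of all the radial Dirichlet and Neumann eigenpairs of a thin annulus,
a hypergeometric expansion of the exterior kernel, and $\ell^2$ estimates for the
nine blocks of an infinite matrix. We avoid all three. The explicit substitution
\eqref{eq:sub} replaces the modes. It is chosen so that the large cross terms in
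the energy vanish identically, and Poincar\'e's inequality makes the other cross
terms in the hole small. Of the exterior kernel we need only that it is a
logarithm plus a Lipschitz function.

Several ingredients come from earlier work. The splitting by parity and angular
momentum and the exterior representation are as in \cite{llz}. Elimination
followed by Rouch\'e's theorem is the scheme of \cite{linzha17,zholu,llz}.
Variational formulations with a transparent condition on the aperture are
standard for open cavities \cite{abw02}. The voltage is the classical unknown of
transmission line theory, which was justified for thin coaxial cables by
Imperiale and Joly \cite{impjol12}. For closed thin cavities, Ferraresso and
Provenzano \cite{ferpro25} prove that Maxwell eigenvalues converge to Laplace
eigenvalues of the limiting surface, and \eqref{eq:kmj} is a limit of that kind.
No asymptotic result of these papers is used in our proof.

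Section 2 fixes the setting. Section 3 treats the fields above the metal and in
the hole. Section 4 carries out the reduction to one dimension and proves the
theorem, and Section 5 contains closing comments. The appendix, which the proof
does not need, evaluates one constant.

\section{Preliminaries}
\subsection{Notation and standard facts}
Throughout, $0<h<1$ and
\[
 \delta=h|\log h|,\qquad \Sigma=\mathbb{R}^2\times(0,l/2),\qquad
 D=(1,1+h)\times(0,l/2).
\]
On $D$ we use the measure $dr\,dz$ and $\nabla=(\partial_r,\partial_z)$. An
unmarked norm of a function is an $L^2$ norm, and $\|\cdot\|_{-1/2}$ is the norm
of $H^{-1/2}(\mathbb{R})$ or $H^{-1/2}(\mathbb{R}^2)$. For a sesquilinear form
$B$ we write $B[u]=B(u,u)$. By polarization, a bound $|B[u]|\le\epsilon\|u\|^2$
implies that $B$ has norm at most $2\epsilon$. Constants may depend on $l$, $C_0$
and, except in Lemma~\ref{lem:large}, on the angular momentum. They never depend
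on $h$ or on $k\in\cB$. Enlarging $C_0$ slightly, we assume that it is none of
the numbers $k_{m,j}$.

Besides Green's formula and the usual mapping and jump properties of layer
potentials, we use three textbook facts \cite{kirhet15,mcl00}.
\begin{itemize}
\item[(F1)] For $\bE\in H(\cl,\Sigma)$, both $(E_1,E_2)$ and $(\cl\bE)_z$ are
continuous functions of $z\in[0,l/2]$ with values in $H^{-1/2}(\mathbb{R}^2)$.
Their values at $z=l/2$ are denoted by $\bE_T$ and
$\Cl\bE_T=\partial_1E_2-\partial_2E_1$.
\item[(F2)] Let $\cS_k$ be the integral operator on the plane with kernel
$\Phi_k(x,y)=e^{\bi k|x-y|}/(4\pi|x-y|)$. On the elements of
$H^{-1/2}(\mathbb{R}^2)$ supported in $\{r\le2\}$, the sesquilinear form
$\langle\cS_ku,w\rangle$ is bounded and holomorphic in $k$. Moreover $\cS_0$ is
coercive and $\cS_k-\cS_0$ is compact.
\item[(F3)] Let $X$ be the space of elements of $H^{-1/2}(\mathbb{R})$ supported
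in $[0,1]$. It contains $L^2(0,1)$ as a dense subspace, and multiplication by
$\zeta\in C^1[0,1]$ has norm at most $C\|\zeta\|_{C^1}$ on $X$. The form
\[
 \fs(U,W)=-\frac1\pi\int_0^1\!\!\int_0^1\log|x-y|\,U(y)\overline{W(x)}\,dy\,dx
\]
is bounded, Hermitian and nonnegative on $X$.
\end{itemize}

\subsection{Symmetries of the problem}\label{sec:dec}
A field is \emph{outgoing} above the slab if
\begin{equation}\label{eq:out}
 \bE(x)=2\cl\int_{y_3=l/2}\Phi_k(x,y)\,\hat z\times\bE_T(y)\,ds(y),\qquad z>l/2,
\end{equation}
and similarly below. For $k>0$ this is equivalent to the Silver--M\"uller
condition. For complex $k$ it is the analytic continuation of that condition,
which is also how the resonances are formulated in \cite{llz}.

Reflection in the plane $z=0$ splits \eqref{eq:max} into two problems in $z>0$.
On the base of the upper half of the hole, Problem (E) has the condition
$\hat z\times\bH=0$ and Problem (O) has $\hat z\times\bE=0$. We treat them
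together. Fields are extended by zero into the metal, and we set
\[
 \cV=\{\bE\in H(\cl,\Sigma):\ \bE=0\text{ outside }G^h\}.
\]
This encodes the boundary condition on the walls. For (O) we add the requirement
that $(E_1,E_2)=0$ at $z=0$. The subspace $\cV_m$ of angular momentum
$m\in\mathbb{Z}$ consists of the fields
$(E_r\hat r+E_\theta\hat\theta+E_z\hat z)e^{\bi m\theta}$ with $E_r,E_\theta,E_z$
independent of $\theta$. We omit the factor $e^{\bi m\theta}$ from cylindrical
components, so that
\begin{equation}\label{eq:cyl}
\begin{gathered}
 (\cl\bE)_r=\frac{\bi m}{r}E_z-\partial_zE_\theta,\qquad
 (\cl\bE)_\theta=\partial_zE_r-\partial_rE_z,\\
 (\cl\bE)_z=\frac1r\big(\partial_r(rE_\theta)-\bi mE_r\big).
\end{gathered}
\end{equation}

\section{The field in the two subdomains}
\subsection{The field above the metal}
Given $\bE\in\cV$, put $\bF=\hat z\times\bE_T$ and define $\bE$ in $z>l/2$ by
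\eqref{eq:out}. This field has locally finite energy and solves
$\cl\cl\bE=k^2\bE$. By the jump relation its tangential trace is $\bE_T$. The
tangential trace of its curl is $2(\nabla\cS_k\Dv\bF+k^2\cS_k\bF)$, where the
gradient and the divergence are taken in the plane and $\Dv\bF=-\Cl\bE_T$. For
$\bv\in H(\cl)$ of bounded support, Green's formula therefore gives
\begin{equation}\label{eq:green}
 \int_{z>l/2}\big(\cl\bE\cdot\cl\bar\bv-k^2\bE\cdot\bar\bv\big)\,dx
 =2\langle\cS_k\Cl\bE_T,\Cl\bv_T\rangle-2k^2\langle\cS_k\bE_T,\bv_T\rangle .
\end{equation}

To evaluate the right-hand side, define for $n\in\mathbb{Z}$ the entire functions
\begin{equation}\label{eq:gamma}
 \gamma_n(k)=\frac{\log4}{\pi}+\frac1\pi\int_0^{\pi/2}
 \frac{e^{2\bi k\sin t}\cos 2nt-\cos t}{\sin t}\,dt,\qquad
 \tilde\gamma_n=\frac{\gamma_{n-1}+\gamma_{n+1}}2 .
\end{equation}
The \emph{profile} of a density $u(r)e^{\bi n\theta}$ supported in
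$1\le r\le1+h$ is $U(x)=h\,u(1+hx)$.

\begin{mylemma}\label{lem:ring}
If $\phi=u(r)e^{\bi n\theta}$ has profile $U\in X$, then as $h\to0$
\[
 \frac1\pi\langle\cS_k\phi,\phi\rangle
 =\fs[U]+\Big(\gamma_n(k)-\frac{\log h}{\pi}\Big)\Big|\int U\Big|^2
 +\cO(\delta)\|U\|_{-1/2}^2 .
\]
\end{mylemma}
\begin{proof}
By density we may take $U\in L^2(0,1)$. The left-hand side equals
$\iint K(r,r')u(r')\overline{u(r)}\,rr'\,dr'dr$, where
\[
 K(r,r')=\frac1\pi\int_0^\pi\frac{e^{\bi k\rho}\cos n\theta}{\rho}\,d\theta,
 \qquad \rho^2=(r-r')^2+4rr'\sin^2(\theta/2).
\]
The integral of $\cos(\theta/2)/\rho$ is elementary in the variable
$\sin(\theta/2)$. Separating it off gives
\[
 \pi K=\frac1{\sqrt{rr'}}\log\frac{(\sqrt r+\sqrt{r'})^2}{|r-r'|}
 +\int_0^\pi\Big(\frac{e^{\bi k\rho}-1}{\rho}\cos n\theta
 +\frac{\cos n\theta-\cos(\theta/2)}{\rho}\Big)d\theta .
\]
For $r,r'\in[1,2]$ we have $\rho\ge2\theta/\pi$ and
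$|\partial_r\rho|,|\partial_{r'}\rho|\le1$. Also $(e^{\bi k\rho}-1)/\rho$ is
entire in $\rho$, and $\cos n\theta-\cos(\theta/2)=\cO(\theta^2)$. So the last
integrand and its first derivatives in $r,r'$ are bounded. Hence
\[
 \sqrt{rr'}\,K(r,r')=-\frac1\pi\log|r-r'|+L(r,r'),
\]
where $L$ is Lipschitz on $[1,2]^2$ and $L(1,1)=\gamma_n(k)$.

Put $r=1+hx$ and $r'=1+hy$. The quantity to be computed becomes the form with
kernel
\[
 -\frac1\pi\log|x-y|-\frac{\log h}\pi+\gamma_n(k)+L_h(x,y),\qquad
 \|L_h\|_{W^{1,\infty}((0,1)^2)}=\cO(h),
\]
evaluated at $\sqrt{1+hx}\,U$. Extend $L_h$ to a function of norm $\cO(h)$ in
$H^1(\mathbb{R}^2)$. Plancherel's theorem, the Cauchy--Schwarz inequality and
$\sqrt{(1+s^2)(1+t^2)}\le1+s^2+t^2$ show that $L_h$ defines a form of norm
$\cO(h)$ on $X$. The whole form has norm $\cO(|\log h|)$. By (F3), replacing
$\sqrt{1+hx}\,U$ by $U$ therefore costs $\cO(\delta)\|U\|_{-1/2}^2$.
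\end{proof}

\subsection{The field in the annular hole}
\subsubsection{Representation by the voltage}
Let
\begin{gather*}
 Y=H^1(0,l/2),\qquad
 \cK=\{\eta:\ \eta,\partial_r\eta\in L^2(D),\ \eta=0\text{ at }r=1,\,1+h\},\\
 \cH=\cK\cap H^1(D).
\end{gather*}
For (O), the functions in $Y$ and $\cH$ are also required to vanish at $z=0$.
Poincar\'e's inequality across the gap reads
\begin{equation}\label{eq:poin}
 \|\eta\|\le h\|\partial_r\eta\|,\qquad\eta\in\cK .
\end{equation}
With $\mu=\log(1+h)$ and $\sigma=h+h^2/2$, define on $(1,1+h)$
\[
 p(r)=\frac1{\mu r},\qquad q(r)=\frac r\sigma,\qquad \omega(r)=\int_1^r(p-q).
\]
Both $p$ and $q$ have integral $1$ and equal $h^{-1}+\cO(1)$. Hence $\omega$
vanishes at both end points and $\omega=\cO(h)$.

\begin{mylemma}\label{lem:rep}
The formulas
\begin{equation}\label{eq:sub}
 E_r=ap+\partial_rg,\qquad rE_\theta=\bi\,(ma\omega+mg-f),\qquad
 E_z=\partial_zg+\eta
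\end{equation}
define a bijection $(a,f,g,\eta)\mapsto\bE$ from $Y\times\cH\times\cH\times\cK$
onto $\cV_m$. The function $a(z)=\int_1^{1+h}E_r\,dr$ is the voltage, and
\begin{equation}\label{eq:curl}
\begin{gathered}
 (\cl\bE)_r=\frac{\bi}{r}(\partial_zf+m\eta-ma'\omega),\qquad
 (\cl\bE)_\theta=a'p-\partial_r\eta,\\
 (\cl\bE)_z=-\frac{\bi}{r}(maq+\partial_rf).
\end{gathered}
\end{equation}
\end{mylemma}
\begin{proof}
Extend all functions by zero in $r$. By \eqref{eq:cyl}, the formulas
\eqref{eq:sub} imply \eqref{eq:curl} in the sense of distributions on
$(0,\infty)\times(0,l/2)$. So every quadruple gives a field in $H(\cl,\Sigma)$.

Conversely, let $\bE\in\cV_m$. The first formula in \eqref{eq:sub} forces
$a=\int E_r\,dr$ and $g=\int_1^r(E_r-ap)$, so $a\in L^2$ and $g\in\cK$. The other
two determine a function $f\in L^2$ and a distribution $\eta$, both supported in
$1\le r\le1+h$. Integrating the second formula of \eqref{eq:curl} in $r$ gives
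$a'\in L^2$. The same formula then gives $\partial_r\eta\in L^2$. Hence
$\eta\in\cK$ and $\partial_zg=E_z-\eta\in L^2$. The other two formulas of
\eqref{eq:curl} show that $f$, extended by zero, is in $H^1$. Finally, by
\eqref{eq:sub}, $E_r$ and $E_\theta$ vanish at $z=0$ exactly when $a$, $g$ and
$f$ do.
\end{proof}

\subsubsection{The end correction}
Let $h<l/2$. For $f\in\cH$, let $Tf=\frac{d}{dx}f(1+hx,l/2)$ be the profile of
$\partial_rf$ on the aperture. Rescale the top $h\times h$ square of $D$ to the
unit square, which preserves the Dirichlet integral. The trace theorem, applied
to the extension by zero in $x$, gives
\begin{equation}\label{eq:trace}
 \|f(1+h\,\cdot\,,l/2)\|+\|Tf\|_{-1/2}\le C\|\nabla f\|,\qquad \int Tf=0 .
\end{equation}
On $\mathbb{C}\times\cH$ consider the nonnegative Hermitian form
\[
 Q[c,f]=\|\nabla f\|^2+\fs[c+Tf].
\]
With $\varphi_n(x)=\sqrt{2n\pi}\cos n\pi x$, define the absolute constant
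\begin{equation}\label{eq:kappa}
 \kappa=\min_{b\in\ell^2}\Big(\sum_{n\ge1}|b_n|^2
 +\fs\Big[1+\sum_{n\ge1}b_n\varphi_n\Big]\Big).
\end{equation}
The next proof shows that the series converges in $X$. The value of $\kappa$ is
$(1+\log(\pi/2))/\pi$; see Appendix~\ref{app}.

\begin{mylemma}\label{lem:end}
There are $f_*\in\cH$ with $\|\nabla f_*\|\le C$ and a number
$\kappa_h=\kappa+\cO(h)$ such that
\[
 Q[c,f]=\kappa_h|c|^2+Q[0,f-cf_*]\qquad\text{for all }c\in\mathbb{C},\ f\in\cH .
\]
\end{mylemma}
\begin{proof}
Let $f_*$ minimize $Q[1,\cdot]$ on $\cH$, and let $\kappa_h$ be the minimum. The
identity is Pythagoras' theorem, and $\|\nabla f_*\|^2\le\kappa_h\le\fs[1]$. To
compute $\kappa_h$, write
$f=\sum_nb_n(z)\sqrt{2/(n\pi)}\,\sin(n\pi(r-1)/h)$. Then
\[
 Tf=\sum_nb_n(l/2)\varphi_n,\qquad
 \|\nabla f\|^2=\sum_n\int_0^{l/2}
 \Big(\frac h{n\pi}|b_n'|^2+\frac{n\pi}h|b_n|^2\Big)dz .
\]
For given $b_n(l/2)$, the least value of the $n$th integral is
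$t_n|b_n(l/2)|^2$. Here $t_n=\tanh\frac{n\pi l}{2h}$ for (E) and
$t_n=\coth\frac{n\pi l}{2h}$ for (O). Thus the sequences $(b_n(l/2))$ fill
$\ell^2$, and $\kappa_h$ is the minimum \eqref{eq:kappa} with $|b_n|^2$ replaced
by $t_n|b_n|^2$. Since $t_n=1+\cO(h)$ uniformly in $n$ and $\fs\ge0$, we get
$\kappa_h=(1+\cO(h))\kappa$.
\end{proof}

\section{Analysis of the scattering resonances}
\subsection{A variational formulation}
For $\bE,\bv\in\cV$ let
\begin{align*}
 N_k(\bE,\bv)&=\frac1{2\pi}\int_\Sigma\cl\bE\cdot\cl\bar\bv\,dx
 +\frac1\pi\langle\cS_k\Cl\bE_T,\Cl\bv_T\rangle,\\
 M_k(\bE,\bv)&=\frac1{2\pi}\int_\Sigma\bE\cdot\bar\bv\,dx
 +\frac1\pi\langle\cS_k\bE_T,\bv_T\rangle .
\end{align*}
The weak form of (E) or (O) states that
$\int_{z>0}(\cl\bE\cdot\cl\bar\bv-k^2\bE\cdot\bar\bv)\,dx=0$ for all
$\bv\in H(\cl,\{z>0\})$ of bounded support with $\bv|_\Sigma\in\cV$. Every
element of $\cV$ is such a restriction. By \eqref{eq:green}, $k\ne0$ is therefore
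a resonance if and only if $N_k(\bE,\cdot)=k^2M_k(\bE,\cdot)$ for some nonzero
$\bE\in\cV$. Both forms are invariant under rotation about the $z$-axis, so they
do not couple different angular momenta. It remains to find, for each $m$, the
nonzero $\bE\in\cV_m$ with
\begin{equation}\label{eq:var}
 N_k(\bE,\bv)=k^2M_k(\bE,\bv)\qquad\text{for all }\bv\in\cV_m .
\end{equation}
If $\cl\bv=0$, then $\Cl\bv_T=0$ by (F1), and so $N_k(\bE,\bv)=0$. As $k\neq0$,
equation \eqref{eq:var} for such a test field is equivalent to
\begin{equation}\label{eq:gauss}
 M_k(\bE,\bv)=0\qquad(\cl\bv=0).
\end{equation}

\begin{mylemma}\label{lem:large}
There is $m_0$, independent of $h\in(0,1)$, such that \eqref{eq:var} has only the
zero solution when $|m|>m_0$ and $k\in\cB\setminus\{0\}$.
\end{mylemma}
\begin{proof}
Put $|\bE|_M^2=\|\bE\|^2+\|\bE_T\|_{-1/2}^2$ and
$|\bE|_N^2=\|\cl\bE\|^2+\|\Cl\bE_T\|_{-1/2}^2$. The orthogonal projections onto
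angular momenta $|n|\ge n_0$ tend strongly to zero as $n_0\to\infty$. By (F2),
the norm of $\cS_k-\cS_0$ on their ranges tends to zero, uniformly for
$k\in\overline\cB$. So for large $|m|$ the forms $M_k$ and $N_k$ are bounded and
coercive on $\cV_m$ with respect to $|\cdot|_M$ and $|\cdot|_N$. The constants do
not depend on $m$, $h$ or $k$.

Let $\bE$ solve \eqref{eq:var} and set
$\bA=\frac{\bi r}{m}\,\hat\theta\times\cl\bE$. By \eqref{eq:cyl}, $\bE-\bA$ is
the gradient of $rE_\theta e^{\bi m\theta}/(\bi m)$; this is Cartan's formula for
rotations. The horizontal part of $\bA$ is $\frac{\bi r}m(\cl\bE)_z\hat r$. Hence
$\bA\in\cV_m$ and $|\bA|_M\le C|m|^{-1}|\bE|_N$. Now \eqref{eq:gauss} gives
$M_k[\bE]=M_k(\bE,\bA)$, and \eqref{eq:var} gives $N_k[\bE]=k^2M_k[\bE]$.
Therefore
\[
 |\bE|_M\le C|\bA|_M\le C'|m|^{-1}|\bE|_N\le C''|m|^{-1}|\bE|_M ,
\]
and $\bE=0$ once $|m|>C''$.
\end{proof}

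\subsection{Reduction to a Robin problem}
Define
\begin{equation}\label{eq:Pi}
 \Pi_m(k,h)=(k^2-m^2)\,h\Big(\kappa-\frac{\log h}\pi\Big)
 +h\big(k^2\tilde\gamma_m(k)-m^2\gamma_m(k)\big).
\end{equation}

\begin{myprop}\label{prop:red}
Fix $m$ and let $h$ be small. There is a sesquilinear form $R_k$ on $Y$,
holomorphic in $k\in\cB$ and of norm $\cO(h\delta)$, with the following property.
For $k\in\cB\setminus\{0\}$, the map $\bE\mapsto a$ is a bijection from the
solutions of \eqref{eq:var} onto the functions $a\in Y$ that satisfy
\begin{equation}\label{eq:robin}
 \int_0^{l/2}\!\Big(a'\bar b'+\big(m^2(1-h)-k^2\big)a\bar b\Big)dz
 -\Pi_m(k,h)\,a(l/2)\,\bar b(l/2)+R_k(a,b)=0
\end{equation}
for all $b\in Y$. For Problem {\rm(E)} with $m=0$, these solutions also satisfy
\begin{equation}\label{eq:mean}
 \Big|\int_0^{l/2}a\,dz\Big|\le C\delta\|a\|_Y .
\end{equation}
\end{myprop}
\begin{proof}
Represent $\bE$ by \eqref{eq:sub}. Put $c=a(l/2)$ and
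\[
 \|\bE\|_*^2=\|a\|_Y^2+\|\nabla f\|^2+\|\nabla g\|^2+\|\partial_r\eta\|^2 .
\]

\emph{Step 1: the hole.} The functions $rp$ and $q/r$ are constant, while
$\partial_rf$, $\partial_rg$ and $\partial_r\eta$ have zero integral across the
gap. So the cross terms containing $p$ or $q$ vanish, and \eqref{eq:sub} and
\eqref{eq:curl} give the exact identities
\begin{align*}
 \frac{\|\cl\bE\|^2}{2\pi}&=\frac{\|a'\|^2}\mu+\frac{m^2\|a\|^2}\sigma
 +\int_D\Big(r|\partial_r\eta|^2
 +\frac{|\partial_rf|^2+|\partial_zf+m\eta-ma'\omega|^2}r\Big),\\
 \frac{\|\bE\|^2}{2\pi}&=\frac{\|a\|^2}\mu
 +\int_D\Big(r|\partial_rg|^2+r|\partial_zg+\eta|^2
 +\frac{|ma\omega+mg-f|^2}r\Big).
\end{align*}
By \eqref{eq:poin}, $\omega=\cO(h)$ and $r=1+\cO(h)$, the two integrals over $D$
equal $\|\partial_r\eta\|^2+\|\nabla f\|^2$ and $\|\nabla g\|^2$ respectively, up
to $\cO(h)\|\bE\|_*^2$.

\emph{Step 2: the aperture.} The density $\bi\Cl\bE_T$ has angular momentum $m$.
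The densities $e_\pm=E_1\pm\bi E_2=(E_r\pm\bi E_\theta)e^{\bi(m\pm1)\theta}$ on
$z=l/2$ have angular momenta $m\pm1$, and
$\langle\cS_k\bE_T,\bE_T\rangle=\frac12\sum_\pm\langle\cS_ke_\pm,e_\pm\rangle$.
By \eqref{eq:sub}, \eqref{eq:curl} and \eqref{eq:trace}, the profile of
$\bi\Cl\bE_T$ is $mc+Tf$ and the profile of $e_\pm$ is $c+Tg$, both up to
$\cO(h)\|\bE\|_*$ in $X$. Apply Lemma~\ref{lem:ring} to these three densities and
add the result to Step 1. The terms in $f$ and $g$ combine to $Q[mc,f]$ and
$Q[c,g]$.

Following Lemma~\ref{lem:end}, we use the coordinates $(a,\xi)$ on $\cV_m$, where
\[
 \xi=(\xi_1,\xi_2,\xi_3)=(f-mcf_*,\ g-cf_*,\ \eta).
\]
Give $\cH\times\cH\times\cK$ the Hilbert norm
$|\xi|^2=Q[0,\xi_1]+Q[0,\xi_2]+\|\partial_r\xi_3\|^2$. Then $\|\bE\|_*^2$ is
comparable to $\|a\|_Y^2+|\xi|^2$, uniformly in $h$. With
$\Lambda=\kappa-\pi^{-1}\log h$, we obtain
\begin{align}
 N_k[\bE]&=\frac{\|a'\|^2}\mu+\frac{m^2\|a\|^2}\sigma+m^2(\Lambda+\gamma_m)|c|^2
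 \notag\\
 &\qquad+Q[0,\xi_1]+\|\partial_r\xi_3\|^2+\cO(\delta)\|\bE\|_*^2,\label{eq:N}\\
 M_k[\bE]&=\frac{\|a\|^2}\mu+(\Lambda+\tilde\gamma_m)|c|^2
 +Q[0,\xi_2]+\cO(\delta)\|\bE\|_*^2.\label{eq:M}
\end{align}
By polarization the same expansions hold for the sesquilinear forms. The two
remainders are holomorphic in $k\in\cB$, because all the other terms are.

\emph{Step 3: elimination.} Test \eqref{eq:var} with the fields whose coordinates
are $(0,(\zeta_1,0,\zeta_3))$ and $(0,(0,\zeta_2,0))$. Fields of the second kind
have no curl by \eqref{eq:curl}, so for them we use \eqref{eq:gauss}. By
\eqref{eq:N}, \eqref{eq:M} and the Riesz theorem, these equations together read
\[
 \xi=B_k(a,\xi),
\]
where the linear operator $B_k$ is holomorphic in $k\in\cB$ and has norm
$\cO(\delta)$. By a Neumann series they are equivalent to $\xi=Z_ka$, with $Z_k$
holomorphic and of norm $\cO(\delta)$.

The remaining test fields have coordinates $(b,0)$ with $b\in Y$. Insert
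$\xi=Z_ka$ into \eqref{eq:var} and multiply by $\mu$. Since $\mu=h+\cO(h^2)$ and
$\mu/\sigma=1-h+\cO(h^2)$, the result is \eqref{eq:robin}.

Finally, for (E) with $m=0$, the test field with $b=1$ has no curl. Then
\eqref{eq:gauss} and \eqref{eq:M} give \eqref{eq:mean}.
\end{proof}

\subsection{Asymptotic expansions of the resonances}
\begin{mytheorem}\label{thm:main}
There is $h_0=h_0(l,C_0)>0$ such that the following holds for $0<h<h_0$. For each
pair $(m,j)$ with $0<k_{m,j}<C_0$ there is a resonance $k^*_{m,j}$ of angular
momentum $m$. It belongs to Problem {\rm(E)} if $j$ is even and to Problem
{\rm(O)} if $j$ is odd, and its mode in $\cV_m$ is unique up to a factor. The
numbers $k^*_{m,j}$ and their mirror images $-\overline{k^*_{m,j}}$ are all the
resonances in $\cB$. Moreover:
\begin{itemize}
\item[(i)] For $j\ge1$ and every $m$, including $m=0$,
\begin{equation}\label{eq:res}
 k^*_{m,j}=k_{m,j}-\frac{m^2h}{2k_{m,j}}-\frac{2\,\Pi_m(k_{m,j},h)}{k_{m,j}\,l}
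 +\cO(h^2\log^2h).
\end{equation}
\item[(ii)] For $j=0$ and $m\ne0$,
\begin{equation}\label{eq:nearm}
 k^*_{m,0}=|m|-\frac{|m|h}2
 -\frac{|m|h}{l}\big(\tilde\gamma_m(|m|)-\gamma_m(|m|)\big)+\cO(h^2\log h).
\end{equation}
\item[(iii)] In both cases
$\operatorname{Im}k^*_{m,j}=-c_{m,j}h+\cO(h^2\log^2h)$, where $c_{m,j}>0$ does
not depend on $h$.
\end{itemize}
\end{mytheorem}
\begin{proof}
By Lemma~\ref{lem:large} only finitely many $m$ matter, so we fix $m$ and study
\eqref{eq:robin}. Let $j\ge0$ run over the even integers for (E) and over the odd
integers for (O). Put $d_0=1$ and $d_j=2$ for $j\ge1$. The functions
\[
 w_j(z)=\sqrt{2d_j/l}\,\cos\big(j\pi(z-l/2)/l\big)
\]
form an orthonormal basis of $L^2(0,l/2)$ and an orthogonal basis of $Y$, with
$\|w_j\|_Y^2=1+(j\pi/l)^2$. In this basis the form in \eqref{eq:robin} is the
diagonal form with entries $k_{m,j}^2-k^2$, plus a holomorphic perturbation of
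norm $\cO(\epsilon(k))$ on $Y$. Here
\[
 \epsilon(k)=h+|\Pi_m(k,h)|=\cO(\delta).
\]

Choose disjoint closed discs in $\cB$, independent of $h$, centered at the points
$\pm k_{m,j}\in\cB$. Outside these discs the diagonal form has a uniformly
bounded inverse, so there is no resonance there for small $h$.

In the disc centered at $k_0=\pm k_{m,j}$, the diagonal form has a uniformly
bounded inverse on $w_j^\perp$. Write $a=\alpha w_j+a_\perp$. The equations
\eqref{eq:robin} with $b\perp w_j$ are equivalent to $a_\perp=\alpha y_k$, where
$y_k\in w_j^\perp$ is holomorphic in $k$ and $\|y_k\|_Y=\cO(\epsilon(k))$.

If $k_0=0$, then $m=j=0$, and \eqref{eq:mean} gives
$|\alpha|\le C\delta|\alpha|$. So this disc contains no resonance.

Let $k_0\ne0$. The remaining equation, with $b=w_j$, is $\alpha F(k)=0$, where
$F$ is holomorphic and
\begin{equation}\label{eq:F}
 F(k)=k_0^2-k^2-m^2h-\frac{2d_j}l\,\Pi_m(k,h)+\cO(\delta\,\epsilon(k)).
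\end{equation}
By Rouch\'e's theorem $F$ has exactly one zero $k^*$ in the disc. The
corresponding solution is unique up to the factor $\alpha$. Complex conjugation
followed by the reflection $x_2\mapsto-x_2$ preserves $\cV_m$ and takes solutions
at $k$ to solutions at $-\bar k$. So the zeros near $\pm k_{m,j}$ are mirror
images, and we may take $k_0=k_{m,j}$.

By \eqref{eq:F}, $k^*-k_0=\cO(\epsilon(k^*))$. Since
$\partial_k\Pi_m=\cO(\delta)$, it follows that
$\Pi_m(k^*,h)=\Pi_m(k_0,h)+\cO(\delta\,\epsilon(k^*))$. In particular
$\epsilon(k^*)\le2\epsilon(k_0)$ for small $h$. Substituting into \eqref{eq:F}
gives
\[
 k^*=k_0-\frac{m^2h}{2k_0}-\frac{d_j\,\Pi_m(k_0,h)}{k_0\,l}
 +\cO(\delta\,\epsilon(k_0)).
\]
For $j\ge1$ this is \eqref{eq:res}. For $j=0$ we have $k_0=|m|$, so the first
term of \eqref{eq:Pi} vanishes and $\epsilon(k_0)=\cO(h)$. This gives
\eqref{eq:nearm}.

For (iii) we must show that
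$\operatorname{Im}(k^2\tilde\gamma_m-m^2\gamma_m)>0$ for $k>0$. By
\eqref{eq:gamma}, $\operatorname{Im}\gamma_n(k)$ is the $n$th Fourier coefficient
of $\rho^{-1}\sin k\rho$, where $\rho=|x-y|=2\sin(\theta/2)$ is a chord of the
unit circle. Now $(k\rho)^{-1}\sin k\rho$ is the average of
$e^{\bi kd\cdot(x-y)}$ over unit vectors $d\in\mathbb{R}^3$. Bessel's integral
for $J_n$ therefore gives
\begin{equation}\label{eq:im}
 \operatorname{Im}\gamma_n(k)=k\int_0^{\pi/2}J_n(k\sin t)^2\sin t\,dt>0 .
\end{equation}
The recurrence $2mJ_m(s)=s(J_{m-1}(s)+J_{m+1}(s))$ implies
$m^2J_m(s)^2\le\frac{s^2}2(J_{m-1}(s)^2+J_{m+1}(s)^2)$. Since $s=k\sin t<k$ for
$t<\pi/2$, integration gives
$m^2\operatorname{Im}\gamma_m<k^2\operatorname{Im}\tilde\gamma_m$.
\end{proof}

\begin{myremark}\label{rem:const}
We compare the theorem with the arXiv version of \cite{llz}. Put
$\bp=[\fs(\varphi_n,1)]$ and $\bP=[\fs(\varphi_n,\varphi_{n'})]$. Since
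$\fs[1]=\frac3{2\pi}$, the minimum \eqref{eq:kappa} is
$\kappa=\frac3{2\pi}-\bp^T(\bI+\bP)^{-1}\bp$. Put also
$\alpha_m+\bi\beta_m=\frac3{8\pi}+\frac14\gamma_m$. In terms of Euler's constant
$\gamma_{\rm E}$ and the digamma function $\psi$,
\begin{align*}
 \alpha_m+\bi\beta_m&=\frac3{8\pi}
 +\frac1{4\pi}\int_0^{\pi/2}\frac{(e^{2\bi k\sin t}-1)\cos2mt}{\sin t}\,dt
 +\frac{\log2-\gamma_{\rm E}-\psi(|m|+\frac12)}{4\pi},\\
 \Pi_m&=\frac{m^2-k^2}\pi h\log h+4k^2h(\tilde\alpha_m+\bi\tilde\beta_m)
 -4m^2h(\alpha_m+\bi\beta_m)\\
 &\qquad+(m^2-k^2)h\,\bp^T(\bI+\bP)^{-1}\bp .
\end{align*}
With this notation, \eqref{eq:res} and \eqref{eq:nearm} match the expansions of
\cite{llz} term by term, except for the following factors.
\begin{itemize}
\item[(1)] The first three coefficients of $\Pi_m$ are printed as
$\frac1{2\pi},2,2$ instead of $\frac1\pi,4,4$, and the matrix term is normalized
differently. The function $F_m$ of \cite[Lemma C.2]{llz} is our kernel $K$. It is
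given there the singularity $-\frac1{2\pi}\log|r-r'|$, whereas the computation in
Lemma~\ref{lem:ring} gives $-\frac1\pi\log|r-r'|$.
\item[(2)] The integral in $\alpha_m+\bi\beta_m$ is printed with $\frac1\pi$ and
$k\sin t$ instead of $\frac1{4\pi}$ and $2k\sin t$. The chord of the unit circle
appears in \cite[Appendix C]{llz} as $\sin(\theta/2)$ instead of
$2\sin(\theta/2)$.
\item[(3)] In the near-$|m|$ expansion, the bracket containing
$\tilde\alpha_m-\alpha_m$ needs the factor $4|m|h/l$ instead of $|m|h/l$. The
printed correction for $m=0$ needs a further factor $4/l$.
\end{itemize}
Two known results confirm our values. First, for $m=0$ the leading relative shift
in \eqref{eq:res} is $\frac2{\pi l}h\log h$. This is the shift for a straight
slit of width $h$, found in \cite{linzha17} and \cite[Eq.~(34)]{holsch19}; the
printed formula would give $\frac1{2\pi}h\log h$ for every $l$. Second, by
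\eqref{eq:im}, $k^{-1}\operatorname{Im}\Pi_0$ is the leading term of the
classical normalized conductance of a flanged coaxial line \cite{levpap51},
\[
 \frac1{\log(1+h)}\int_0^{\pi/2}
 \big[J_0(k\sin t)-J_0(k(1+h)\sin t)\big]^2\frac{dt}{\sin t}.
\]
\end{myremark}

\section{Discussion and conclusion}
Up to a form of size $\cO(h^2\log h)$, the resonance problem in angular momentum
$m$ is
\[
 -a''+m^2(1-h)\,a=k^2a\quad\text{on }(-l/2,l/2),\qquad
 \pm a'(\pm l/2)=\Pi_m(k,h)\,a(\pm l/2).
\]
The three families of resonances in \cite{llz} are thus perturbed Neumann
eigenvalues of one Sturm--Liouville problem. The near-$|m|$ resonance comes from
the constant eigenfunction. This explains why it occurs only in Problem (E) and
why its limit does not depend on $l$. It has no $h\log h$ term because the
logarithm in $\Pi_m$ carries the factor $k^2-m^2$.

We have considered only the resonances. The field enhancement under an incident
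wave, studied in Section 5 of \cite{llz}, is a separate result and is not treated
here.

\appendix
\section{The value of the end correction}\label{app}
We evaluate \eqref{eq:kappa} by the classical conformal mapping method, which is
also used in \cite{holsch19}. The Schwarz--Christoffel map
\[
 x+\bi y=\frac12+\frac1\pi\Big(\sqrt{w^2-1}+\arcsin\frac1w\Big)
\]
takes the upper half-plane onto $\{y>0\}\cup\{0<x<1\}$. On this domain
$\Psi=\frac1\pi\log(|w|/\pi)$ is harmonic and has zero normal derivative. Letting
$w\to\infty$ gives $\Psi=\frac1\pi\log|x+\bi y|+o(1)$. Letting $w\to0$ gives
$y=\frac1\pi(1+\log(|w|/2))+o(1)$, that is,
\[
 \Psi=y-\kappa_0+o(1)\quad\text{as }y\to-\infty,\qquad
 \kappa_0=\frac{1+\log(\pi/2)}\pi .
\]
The function $U=\partial_y\Psi(\cdot,0)$ has singularities of order $-1/3$ at the
two corners, so it lies in $L^2(0,1)$. Separation of variables in the channel
gives
\[
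 \Psi=y-\kappa_0+\sum_n\frac{b_n}{n\pi}\varphi_n(x)e^{n\pi y},\qquad
 U=1+\sum_nb_n\varphi_n .
\]
The Neumann problem in the half-plane gives
$\Psi(x,0)=\frac1\pi\int_0^1\log|x-x'|\,U(x')\,dx'$. Equating the two expressions
for $\Psi(x,0)$ yields $\fs(U,\varphi_n)=-b_n$ and $\fs(U,1)=\kappa_0$. The first
relations are the Euler--Lagrange equations of \eqref{eq:kappa}. Hence
$\kappa=\sum_n|b_n|^2+\fs[U]=\kappa_0$.

\end{document}
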